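\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\def\AA{\mathcal{A}}
\def\UU{\overline{\mathcal{A}}}
\def\LL{\mathcal{L}^{\flat}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Sq{\mathsf{S}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\dv{\operatorname{\underline{dim}}}
\def\LT{\operatorname{LT}}

\begin{document}

\title[Upper cluster algebras beyond acyclicity]
{Upper cluster algebras beyond acyclicity:\\ blocks and lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

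\begin{abstract}
We split the graph of a seed into its strongly connected components, called blocks. Whenever each block is a mutation-acyclic quiver or a squid quiver, we prove that the cluster algebra is finitely generated, equals its upper cluster algebra, and is generated by mutations performed inside single blocks. The coefficients and the edges between blocks are arbitrary. The theorem of Berenstein, Fomin and Zelevinsky on acyclic seeds is the case of one-vertex blocks. Our result covers the cluster algebras of all weighted projective lines, and infinitely many algebras of infinite mutation type that are not locally acyclic.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Every cluster algebra $\AA$ lies in its upper cluster algebra $\UU$, the ring of elements that are Laurent polynomials in each cluster. Berenstein, Fomin and Zelevinsky asked when the two coincide \cite[Problem~1.25]{BFZ}. Their main structural theorem \cite[Theorem~1.18]{BFZ} shows that they do if some seed is coprime and has no oriented cycles. Muller \cite{Mu1,Mu2} removed the coprimality assumption and extended the equality to \emph{locally acyclic} cluster algebras. This is the most general criterion known to us. It is usually verified by a recursion that needs an edge lying on no bi-infinite path. Several other families have been treated by methods of their own; see, for instance, \cite{CLS,GY}.

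This recursion does not handle \emph{triangular extensions}, in which two quivers are joined by arrows that all point the same way. If both quivers have cycles, every arrow may lie on a bi-infinite path. Bucher and Machacek \cite[Section~4]{BM} conjectured that $\AA=\UU$ for the quivers built from single vertices by triangular extensions and mutations. They proved this for certain extensions by one vertex at a time. Fei and Weyman \cite{FW} studied how a one-vertex extension affects the upper cluster algebra.

In this paper we allow cycles, and ask only that the strongly connected components of the seed be of a suitable kind. Our main result, Theorem~\ref{th:main}, gives $\AA=\UU$ when each component is a mutation-acyclic quiver or a \emph{squid} (Definition~\ref{def:squid}). In particular, the conjecture of Bucher and Machacek holds for all triangular extensions of mutation-acyclic quivers. With principal coefficients, the equality holds even before the coefficients are inverted (Theorem~\ref{th:polynomial}). Proposition~\ref{pr:singular} shows that our class is not contained in Muller's.

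The passage from components to the whole seed uses Muller's localization method. The new point is that it can be driven by an edge lying on no oriented cycle. For this one must control each component over a \emph{polynomial} ring of coefficients, and most of our work goes into doing so.

Section~\ref{sec:results} states the results and reduces the main theorem to three assertions. These are proved in Sections~\ref{sec:reduction}--\ref{sec:squid}. Section~\ref{sec:singular} deals with the failure of local acyclicity.

\section{Blocks and lower bounds}
\label{sec:results}

\subsection{Seeds and blocks}

We use the terminology of \cite[Section~1]{BFZ} and write $[b]_+=\max(b,0)$. Let $\PP$ be a torsion-free abelian group. Let $\Sigma$ be a totally mutable seed with cluster $x_1,\dots,x_n$, sign-skew-symmetric exchange matrix $B=(b_{ij})$, and exchange relations
\[
x_kx_k'=p_k^+\prod_i x_i^{[b_{ik}]_+}+p_k^-\prod_i x_i^{[-b_{ik}]_+}.
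\]
Put $y_k=p_k^+/p_k^-$. The cluster algebra $\AA(\Sigma)$ and the upper cluster algebra $\UU(\Sigma)$ are taken over $\ZZ\PP$. Rescaling cluster variables by elements of $\PP$ changes neither of them. Ordering $\PP$ and setting $\oplus=\min$, we may therefore work with normalized seeds as in \cite{FZ}.

The graph $\Gamma(B)$ has an edge $i\to j$ whenever $b_{ij}>0$. A skew-symmetric $B$ is identified with the quiver having $[b_{ij}]_+$ arrows $i\to j$. We write $B_I$ for the principal submatrix on $I\subset[1,n]$.

\begin{definition}
A \emph{block} of $\Sigma$ is the vertex set $I$ of a strongly connected component of $\Gamma(B)$; we use the same word for $B_I$. The \emph{block lower bound} $\LL(\Sigma)$ is the $\ZZ\PP$-algebra generated by the cluster variables that can be reached from $\Sigma$ by a sequence of mutations whose directions all lie in one block.
\end{definition}

We always have $\LL(\Sigma)\subset\AA(\Sigma)\subset\UU(\Sigma)$. A seed is acyclic exactly when its blocks are single vertices. In that case $\LL(\Sigma)$ is the lower bound $\ZZ\PP[x_1,x_1',\dots,x_n,x_n']$ of \cite{BFZ}.

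\subsection{The main theorem}

A \emph{mutation-acyclic quiver} is a skew-symmetric matrix that is mutation equivalent to an acyclic one.

\begin{definition}
\label{def:squid}
For $t\geq1$, the \emph{squid} $\Sq_t$ is the quiver with vertices $u,v,a_1,\dots,a_t$, two arrows $u\to v$, and arrows $v\to a_j\to u$ for every $j$. The vertices $a_j$ are its \emph{arms}.
\end{definition}

\begin{theorem}
\label{th:main}
Suppose that each block of a totally mutable seed $\Sigma$ is a mutation-acyclic quiver or a squid. Then
\[
\LL(\Sigma)=\AA(\Sigma)=\UU(\Sigma),
\]
and this algebra is finitely generated over $\ZZ\PP$. If $B$ is skew-symmetrizable and all blocks are mutation-acyclic, then $\AA(\Sigma)$ is locally acyclic.
\end{theorem}

For acyclic seeds this recovers \cite[Corollary~1.19]{BFZ} and the ``if'' part of \cite[Theorem~1.20]{BFZ}. If all seeds in the mutation class are coprime, the three algebras also equal the upper bound $\mathcal U(\Sigma)$, by \cite[Corollary~1.7]{BFZ}. Some condition on the blocks is needed, since $\AA\neq\UU$ for the oriented triangle with double arrows \cite[Proposition~1.26]{BFZ}.

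\begin{corollary}
\label{cor:triangular}
Suppose that the vertices of a quiver are partitioned into sets $I_1,\dots,I_r$, each spanning a mutation-acyclic quiver, with no arrow from $I_l$ to $I_k$ for $k<l$. Then its cluster algebra is locally acyclic and equals its upper cluster algebra, for any coefficients.
\end{corollary}

Indeed, each block lies in some $I_k$, and a full subquiver of a mutation-acyclic quiver is mutation-acyclic \cite{BMR}.

\begin{example}
The oriented triangle with multiplicities $3,3,8$ is mutation-acyclic. Take two copies and add any number of arrows from the first to the second. Every arrow lies on a bi-infinite path, so this seed has no covering pair in the sense of \cite{Mu1}. Corollary~\ref{cor:triangular} applies nonetheless.
\end{example}

The cluster algebra of a weighted projective line with weights $p_1,\dots,p_t\geq2$ has a seed obtained from $\Sq_t$ by attaching a path with $p_j-2$ further vertices to each $a_j$; see \cite{BKL} and \cite[Lemma~6.4]{FG}. Its blocks are $\Sq_t$ and single vertices.

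\begin{corollary}
The cluster algebra of any weighted projective line, with any coefficients, is finitely generated and equals its upper cluster algebra.
\end{corollary}

The quiver $\Sq_4$ comes from the sphere with four punctures; punctured surfaces have also been studied by skein methods, as in \cite{Li}. For $t\geq5$, the quiver $\Sq_t$ has infinite mutation type.

\subsection{Principal coefficients}

Let $B$ be skew-symmetrizable, and let $\Sigma$ have principal coefficients, so that $y_1,\dots,y_n$ freely generate $\PP$. Let $\AA^+(B)$ be the $\ZZ[y_1,\dots,y_n]$-algebra generated by the cluster variables, and put
\[
\UU^+(B)=\UU(\Sigma)\cap\ZZ[y_1,\dots,y_n][x_1^{\pm1},\dots,x_n^{\pm1}]\supset\AA^+(B).
\]

\begin{theorem}
\label{th:polynomial}
If $B$ is skew-symmetrizable and each block is a mutation-acyclic quiver or a squid, then $\AA^+(B)=\UU^+(B)$.
\end{theorem}

In general, $\AA=\UU$ can fail when coefficients are not inverted, even in the locally acyclic case \cite{BMS}. Theorem~\ref{th:polynomial} applies in particular to principal coefficients at an \emph{arbitrary} seed of a skew-symmetric acyclic cluster algebra.

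\begin{proposition}
\label{pr:singular}
Suppose that $B$ is skew-symmetric and has a block $\Sq_t$ with $t\geq4$. If $\Sigma$ has principal coefficients, then $\CC\otimes\AA(\Sigma)$ is not regular, and $\AA(\Sigma)$ is not locally acyclic.
\end{proposition}

\begin{remark}
The equality $\AA=\UU$ can be checked on a cover by cluster localizations \cite[Lemma~2]{Mu2}. So it holds for every cluster algebra covered by localizations as in Theorem~\ref{th:main}. By Proposition~\ref{pr:singular}, this class strictly contains the locally acyclic one.
\end{remark}

\subsection{Tight matrices}

\begin{definition}
A skew-symmetrizable $n\times n$ matrix $C$ is \emph{tight} if:
\begin{itemize}
\item[(T1)] for every seed $\Sigma$ with exchange matrix $C$, we have $\AA(\Sigma)=\UU(\Sigma)$, and this ring is a finitely generated $\ZZ\PP$-algebra and a free $\ZZ\PP$-module;
\item[(T2)] for every $i$, the elements $x_1,\dots,x_n,y_i$ generate the unit ideal of $\AA^+(C)$.
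\end{itemize}
\end{definition}

\begin{theorem}
\label{th:reduction}
Let $\Sigma$ be totally mutable, and suppose that $B_I$ is tight whenever $\Gamma(B_I)$ is strongly connected. Then $\LL(\Sigma)=\UU(\Sigma)$, and this algebra is finitely generated. If $B$ is skew-symmetrizable, then also $\AA^+(B)=\UU^+(B)$.
\end{theorem}

\begin{theorem}
\label{th:acyclic}
Every mutation-acyclic quiver is tight.
\end{theorem}

\begin{theorem}
\label{th:squid}
Every squid is tight.
\end{theorem}

A strongly connected full subquiver of a squid is a squid or a single vertex. Together with the result of \cite{BMR} quoted above, this shows that these three theorems imply Theorems~\ref{th:main} and~\ref{th:polynomial}. The assertion on local acyclicity is checked in Remark~\ref{rem:local}.

\subsection{Open problems}

We do not settle the full conjecture of \cite{BM}, which allows triangular extensions and mutations to alternate indefinitely. The obstacle is that (T2) depends on the seed.

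\begin{problem}
Which mutations preserve tightness? Is every seed of a weighted projective line tight?
\end{problem}

\begin{problem}
Does Theorem~\ref{th:acyclic} hold for skew-symmetrizable matrices?
\end{problem}

\section{Proof of Theorem~\ref{th:reduction}}
\label{sec:reduction}

For $I\subset[1,n]$, let $\Sigma|_I$ be obtained by freezing the $x_j$ with $j\notin I$. It has exchange matrix $B_I$, coefficient semifield $\PP\times\operatorname{Trop}(x_j:j\notin I)$, and coefficients
\[
y_i^I=y_i\prod_{j\notin I}x_j^{b_{ji}}\qquad(i\in I).
\]
Mutations in directions from $I$ produce the same variables in $\Sigma$ and in $\Sigma|_I$. Hence $\UU(\Sigma)\subset\UU(\Sigma|_I)$.

Suppose that $B_I$ is skew-symmetrizable. Let $X$ be a cluster variable of $\AA^+(B_I)$, and let $F$ be its $F$-polynomial, which has constant term~$1$ \cite{DWZ,GHKK}. By the separation formula \cite[Theorem~3.7]{FZ}, the corresponding cluster variable of $\Sigma$ is
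\begin{equation}
\label{eq:separation}
X(x_i;y_i^I)\big/F(y_i^I),
\end{equation}
with the denominator evaluated in the semifield. This denominator is an element of $\PP$ times a Laurent monomial in the $x_j$, $j\notin I$. The first factor is $1$ if $\Sigma$ has principal coefficients. The second is $1$ if $b_{ji}\geq0$ for all $j\notin I$ and $i\in I$.

\begin{lemma}
\label{lem:unit}
Under the hypothesis of Theorem~\ref{th:reduction}, suppose that some edge joins two different blocks. Then $x_1,\dots,x_n$ generate the unit ideal of $\LL(\Sigma)$. If $B$ is skew-symmetrizable, they also generate the unit ideal of $\AA^+(B)$.
\end{lemma}

\begin{proof}
There is a block $I$ with an incoming edge and no outgoing edge. Thus $b_{ji}\geq0$ for all $j\notin I$ and $i\in I$, and $b_{j_0i_0}>0$ for one such pair. By \eqref{eq:separation}, the substitution $y_i\mapsto y_i^I$ maps $\AA^+(B_I)$ into $\LL(\Sigma)$. For principal coefficients it maps $\AA^+(B_I)$ into $\AA^+(B)$. It sends $y_{i_0}$ to a multiple of $x_{j_0}$. Now apply (T2) to $B_I$ and the index $i_0$.
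\end{proof}

We prove Theorem~\ref{th:reduction} by induction on $n$. Write $\Sigma^k$ for the seed obtained by freezing $x_k$ alone, and $B^k$ for its matrix. It satisfies the hypothesis of the theorem, and each of its blocks lies in a block of $\Sigma$. So the induction assumption gives
\[
\UU(\Sigma)\subset\UU(\Sigma^k)=\LL(\Sigma^k)\subset\LL(\Sigma)[x_k^{-1}].
\]
It follows that
\begin{equation}
\label{eq:local}
\LL(\Sigma)[x_k^{-1}]=\UU(\Sigma)[x_k^{-1}]=\AA(\Sigma^k).
\end{equation}

\noindent\emph{Case 1: some edge joins two different blocks.}
By Lemma~\ref{lem:unit}, the open sets $\{x_k\neq0\}$ cover $\operatorname{Spec}\LL(\Sigma)$. Both the equality $\LL(\Sigma)=\UU(\Sigma)$ and finite generation can be checked on this cover, where they hold by \eqref{eq:local}.

\smallskip
\noindent\emph{Case 2: there is no such edge.}
If there is only one block, we use (T1). Otherwise let $I$ be a block and $J$ its complement. Let $\Sigma_1$ and $\Sigma_2$ be the seeds over $\PP$ carried by $I$ and $J$. The Laurent rings of the clusters of $\Sigma$ are the rings $R_1\otimes_{\ZZ\PP}R_2$, where $R_i$ is the Laurent ring of a cluster of $\Sigma_i$. Tensoring with a free module commutes with intersections. We use this first for $R_2$, and then for $\UU(\Sigma_1)$, which is free by (T1). The result is $\UU(\Sigma)=\UU(\Sigma_1)\otimes_{\ZZ\PP}\UU(\Sigma_2)$. By induction, this ring is finitely generated and equals $\LL(\Sigma)$.

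\smallskip
It remains to show that $\UU^+(B)\subset\AA^+(B)$. Let $f\in\UU^+(B)$, and consider the ideal
\[
\mathfrak c=\{c\in\AA^+(B):cf\in\AA^+(B)\}.
\]
Since $f\in\AA(\Sigma)$, this ideal contains a power of $y_1\cdots y_n$.

Fix $k$. The elements $y_ix_k^{b_{ki}}$ ($i\neq k$), $y_k$ and $x_k$ form a basis of the coefficient group of $\Sigma^k$. Expanding $f\in\UU(\Sigma^k)$ in $y_k$ and $x_k$, we get
\[
f=\sum_{r\geq0,\ s\in\ZZ}f_{rs}\,y_k^rx_k^s ,
\]
where $f_{rs}\in\UU^+(B^k)$, the latter being taken with principal coefficients $y_ix_k^{b_{ki}}$. By induction and \eqref{eq:separation}, each $f_{rs}$ lies in $\AA^+(B)[x_k^{-1}]$. So $\mathfrak c$ contains a power of $x_k$.

A prime ideal containing $\mathfrak c$ would therefore contain all the $x_k$ and some $y_i$. In Case~1 this contradicts Lemma~\ref{lem:unit}. In Case~2 it contradicts (T2) for the block containing $i$. Hence $1\in\mathfrak c$.
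\qed

\begin{remark}
\label{rem:local}
Suppose that $B$ is skew-symmetrizable and all blocks are mutation-acyclic. In Case~2, $B$ itself is mutation equivalent to an acyclic matrix. In Case~1, the algebras $\AA(\Sigma^k)$ form a cover by cluster localizations, by \eqref{eq:local}. Local acyclicity follows by induction.
\end{remark}

\section{Proof of Theorem~\ref{th:acyclic}}
\label{sec:acyclic}

Let $C$ be a mutation-acyclic quiver. Property (T1) is known: see \cite[Corollary~1.21]{BFZ} and \cite[Theorem~2]{Mu2}. We deduce (T2) from the following statement.

\begin{proposition}
\label{pr:finite}
The ring $\UU^+(C)$ is a finitely generated $\AA^+(C)$-module.
\end{proposition}

We shall find module generators by cutting a piecewise linear function into its domains of linearity, as in \cite[Section~8]{GHKK}. The point is that the edges of these domains correspond to cluster variables.

\subsection{A lemma on rigid representations}

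Let $Q$ be an acyclic quiver. We work with complex representations and the Euler form $\langle\ ,\ \rangle$, writing $\langle\alpha,N\rangle$ for $\langle\alpha,\dv N\rangle$. A representation $T$ is \emph{rigid} if $\Ext^1(T,T)=0$, and \emph{exceptional} if it is also indecomposable. For rigid $T$ and $\alpha\in\RR_{\geq0}^{Q_0}$, put
\[
\eta(\alpha)=\max_{N\subset T}\langle\alpha,N\rangle .
\]

We need two observations. First, let $0\to X\to Y\to Z\to0$ be exact, with $Y$ rigid and $\Hom(X,Z)=0$. Then
\begin{equation}
\label{eq:rigid}
\text{$X$ and $Z$ are rigid.}
\end{equation}
Indeed, $\Ext^1(X,X)$ embeds into $\Ext^1(X,Y)$, which is a quotient of $\Ext^1(Y,Y)$. The argument for $Z$ is dual.

Second, for $S\subset Q_0$, let $N^S$ be the largest subrepresentation of $N$ supported on $S$. There are no nonzero maps from a representation supported on $S$ to $N/N^S$. So $T^S$ is rigid by \eqref{eq:rigid}, and
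\begin{equation}
\label{eq:support}
\langle\alpha,N\rangle\leq\langle\alpha,N^S\rangle\qquad(\alpha\in\RR_{\geq0}^S).
\end{equation}

The next lemma is close to results of Derksen and Weyman \cite{DW} and of Fei \cite{Fe}. We prove it in the form we need.

\begin{lemma}
\label{lem:rays}
For each $N\subset T$, the cone
\[
K_N=\{\alpha\in\RR_{\geq0}^{Q_0}:\eta(\alpha)=\langle\alpha,N\rangle\}
\]
is generated by finitely many dimension vectors of exceptional representations.
\end{lemma}

\begin{proof}
The cone is polyhedral. Let $\alpha$ span an extremal ray, let $S$ be its support, and put $\sigma=\langle\alpha,-\rangle$. By \eqref{eq:support}, the restriction of $\eta$ to $\RR^S_{\geq0}$ is computed by subrepresentations of $T^S$. Those that maximize $\sigma$ are closed under sums and intersections. Let $N_-$ be the smallest and $N_+$ the largest of them, and put $W=N_+/N_-$.

The form $\sigma$ is nonnegative on quotients of $N_+$ and negative on nonzero subrepresentations of $T^S/N_+$. Hence $\Hom(N_+,T^S/N_+)=0$. In the same way, $\Hom(N_-,W)=0$. Applying \eqref{eq:rigid} twice, we see that $W$ is rigid. It is also $\sigma$-semistable: $\sigma(W)=0$, and $\sigma\leq0$ on its subrepresentations. Let $W_1,\dots,W_r$ be its distinct stable factors.

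The representations filtered by the $W_j$ form a hereditary length category with simple objects $W_1,\dots,W_r$. Such a category is equivalent to the category of nilpotent representations of its $\Ext$-quiver $\Delta$ \cite{Ga}. Under this equivalence, $W$ becomes a rigid nilpotent representation that is nonzero at every vertex. Its orbit is dense, so all representations of its dimension vector are nilpotent. Thus $\Delta$ has no oriented cycles, and the $W_j$ can be ordered into an exceptional sequence.

Let $\varepsilon\in\RR^S$ be small, with $\langle\varepsilon,W_j\rangle=0$ for all $j$. Then $\langle\varepsilon,-\rangle$ takes the same value on all maximizers of $\sigma$ in $T^S$. Hence $\eta(\alpha+\varepsilon)+\eta(\alpha-\varepsilon)=2\eta(\alpha)$. Since $\eta\geq\langle-,N\rangle$, with equality at $\alpha$, this forces $\alpha\pm\varepsilon\in K_N$. By extremality, $\varepsilon\in\RR\alpha$. Therefore $r=|S|-1$.

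An exceptional sequence can be completed at either end \cite{CB}. So there is an exceptional $E$ supported on $S$ with $\langle\dv E,W_j\rangle=0$ for all $j$. Then $\dv E$ is a positive multiple of $\alpha$.
\end{proof}

\subsection{Standard monomials and generic characters}

Let $\Sigma$ be the seed with matrix $C$ and principal coefficients. We regard $y_1,\dots,y_n$ as frozen variables number $n+1,\dots,2n$, so each seed has a $2n\times n$ matrix $\tilde B$ of full rank. In a given seed, let $\hat y_k$ be the Laurent monomial whose exponent is the $k$th column of $\tilde B$. An element is \emph{pointed of degree $g\in\ZZ^{2n}$} in that seed if it is the Laurent monomial with exponent $g$ times $F(\hat y_1,\dots,\hat y_n)$, where $F$ is a polynomial with constant term~$1$. We write $g\preceq g'$ if $g'-g\in\tilde B\,\ZZ_{\geq0}^n$.

Fix an acyclic seed $\Sigma^\circ\sim\Sigma$, with cluster $z_1,\dots,z_n$, matrix $\tilde B=(b_{ik})$, principal part $B$, and quiver $Q$. Write each $a\in\ZZ^n$ as $a=\nu-\alpha$, where $\nu_i=[a_i]_+$ and $\alpha_i=[-a_i]_+$, and put $|\alpha|=\sum\alpha_i$. The standard monomial $\prod z_i^{\nu_i}(z_i')^{\alpha_i}$ is pointed in $\Sigma^\circ$, with $F=\prod(1+\hat y_i)^{\alpha_i}$. Its degree $g$ satisfies
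\begin{equation}
\label{eq:g}
g_i=a_i+\sum_k[b_{ki}]_+\,\alpha_k\qquad(1\leq i\leq n).
\end{equation}
Since $Q$ is acyclic, \eqref{eq:g} defines a bijection of $\ZZ^n$. So each $g\in\ZZ^{2n}$ is the degree of a unique product $s_g$ of a standard monomial and a Laurent monomial in the $y_l$. We write $a(g)$ and $\alpha(g)$ for the corresponding vectors.

By \cite[Corollaries~1.19 and~1.21]{BFZ}, the $s_g$ form a $\ZZ$-basis of $\UU(\Sigma)$. Let $\AA_{\leq d}$ be the span of those with $|\alpha(g)|\leq d$. The exchange relations give $\AA_{\leq d}\,\AA_{\leq d'}\subset\AA_{\leq d+d'}$.

Let $\Theta\subset\UU(\Sigma)$ be the set of Plamondon's generic cluster characters, multiplied by all Laurent monomials in the $y_l$. It contains the cluster variables. We use the following known properties.
\begin{itemize}
\item[(G1)] In every seed, each element of $\Theta$ is pointed, and each $g\in\ZZ^{2n}$ is the degree of exactly one element. Mutation in direction $k$ of a seed with matrix $(b_{jk})$ changes degrees by
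\[
g_k'=-g_k,\qquad g_j'=g_j+[b_{jk}]_+g_k-b_{jk}\min(g_k,0)\quad(j\neq k).
\]
\item[(G2)] For the element of degree $-e_i$ in $\Sigma$, the polynomial $F-1$ is divisible by its $i$th variable.
\item[(G3)] For the element of degree $g$ in $\Sigma^\circ$, the degree of $F$ in its $k$th variable is at most $\alpha_k(g)$. If $-a(g)$ is the dimension vector of an exceptional representation of $Q$, this element is a cluster variable times a Laurent monomial in the $y_l$.
\end{itemize}

Property (G1) is \cite[Theorems~1.1 and~1.3]{Pl}; see also \cite[Section~1.2]{Qi}. The other two come from the definition. Namely, $F$ is the generating function for the Euler characteristics of the submodule Grassmannians of the kernel of a general map
\[
\bigoplus_{i\leq n} I_i^{[-g_i]_+}\longrightarrow\bigoplus_{i\leq n} I_i^{[g_i]_+}
\]
between injective modules over the Jacobian algebra. In (G2) the kernel is $I_i$, whose socle is the simple module at $i$. In (G3) the kernel is a general representation of $Q^{\rm op}$ of dimension $\alpha(g)$, and exceptional representations give cluster variables \cite{CK}.

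\begin{lemma}
\label{lem:triangular}
If $\theta\in\Theta$ has degree $g$ in $\Sigma^\circ$, then $\theta-s_g\in\AA_{\leq|\alpha(g)|-1}$.
\end{lemma}

\begin{proof}
The exponents of $s_g$ lie between $g$ and $g^*=g+\tilde B\alpha(g)$, and both extremes have coefficient~$1$. We have $g_i^*=a_i+\sum_k[b_{ik}]_+\alpha_k$ for $i\leq n$, so $g\mapsto g^*$ is also a bijection. By (G3), the exponents of $\theta$ lie between $g$ and $g^*$ as well.

Write $\theta=\sum c_hs_h$, keeping only nonzero terms. Each minimal $h$ is an exponent of $\theta$, and so is each maximal $h^*$. Hence $c_g=1$, and $g\preceq h$ and $h^*\preceq g^*$ for all $h$. If $h=g+\tilde Be$, the last inequality reads $e+\alpha(h)\leq\alpha(g)$ in each coordinate.
\end{proof}

For $a\in\ZZ^n$, let $\theta_a\in\Theta$ be the element whose degree $g$ in $\Sigma^\circ$ has $a(g)=a$, and whose degree in $\Sigma$ has last $n$ coordinates zero. Every cluster variable is of this form.

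\begin{lemma}
\label{lem:basis}
The $\theta_a$ with $|\alpha|\leq d$ form a $\ZZ[y_1,\dots,y_n]$-basis of $\UU^+(C)\cap\AA_{\leq d}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangular}, the elements $y^m\theta_a$ with $m\in\ZZ^n$ and $|\alpha|\leq d$ form a $\ZZ$-basis of $\AA_{\leq d}$. Those with $m\geq0$ lie in $\UU^+(C)$. Suppose that a linear combination has terms with $m_l<0$. Among them choose one whose degree in $\Sigma$ is minimal for the order $\preceq$ of that seed. The monomial with this exponent occurs in no other term, so the combination is not in $\UU^+(C)$.
\end{proof}

\begin{lemma}
\label{lem:cones}
The space $\RR^n$ is covered by finitely many cones with the following properties.
\begin{enumerate}
\item Each cone lies in a coordinate orthant and is generated by finitely many vectors $\rho\in\ZZ^n$ for which $\theta_\rho$ is a cluster variable.
\item On the lattice points of each cone, the degree of $\theta_a$ in $\Sigma^\circ$ is an additive function of $a$.
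\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\tilde B$ to a skew-symmetric $2n\times2n$ matrix. The rule in (G1) is then the mutation rule for $Y$-seeds with the transposed matrix, in the semifield $(\ZZ,+,\min)$. We apply \cite[Proposition~3.13]{FZ}, which writes a mutated $Y$-variable as a Laurent monomial in the initial ones times a product of $F$-polynomials. The exponents in this product are entries of the mutated matrix. In $\Sigma$, the last $n$ rows form the identity matrix. So if $\theta\in\Theta$ has degree $g$ in $\Sigma^\circ$, coordinate $n+l$ of its degree in $\Sigma$ is
\begin{equation}
\label{eq:frozen}
g_{n+l}+\lambda_l(g_1,\dots,g_n)+\min_e\sum_{i\leq n}g_ie_i .
\end{equation}
Here $\lambda_l$ is linear, and $e$ runs over the exponents of $F_l$. The polynomials $F_1,\dots,F_n$ are the $F$-polynomials of a single cluster, for the initial matrix $B^T$.

By \cite{CK,DWZ}, there are representations $T_1,\dots,T_n$ of $Q$, possibly zero, such that $T=\bigoplus T_l$ is rigid and the coefficients of $F_l$ are the Euler characteristics of the Grassmannians of subrepresentations of $T_l$. The minimum in \eqref{eq:frozen} can be taken over the dimension vectors of all subrepresentations of $T_l$. Indeed, the minimizers of a linear form are closed under sums and intersections, so each vertex of the convex hull of these vectors comes from a unique subrepresentation; compare \cite{Fe}. By \eqref{eq:g}, the minimum equals $-h_l(a)$, where
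\[
h_l(a)=\max_{N\subset T_l}\bigl(\langle\alpha,N\rangle-\nu\cdot\dv N\bigr).
\]
Thus the degree of $\theta_a$ in $\Sigma^\circ$ is given by \eqref{eq:g} and $g_{n+l}=h_l(a)-\lambda_l(g_1,\dots,g_n)$.

Consider the orthant in which $\alpha$ is supported on $S$ and $\nu$ on its complement. There \eqref{eq:g} is linear and each $h_l$ is convex. So every $h_l$ is linear on any cone on which $\sum h_l$ is linear. By \eqref{eq:support},
\[
\sum_lh_l(a)=\max_{N\subset T^S}\langle\alpha,N\rangle .
\]
Apply Lemma~\ref{lem:rays} to the rigid representation $T^S$ of the subquiver on $S$. It covers the orthant by cones of linearity generated by the $e_j$ with $j\notin S$ and by vectors $-\dv E$ with $E$ exceptional. Finally, $\theta_{e_j}=z_j$, and $\theta_{-\dv E}$ is a cluster variable by (G3).
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{pr:finite}.}
There is a finite set $A_0\subset\ZZ^n$ such that every $a\in\ZZ^n$ can be written as $a=a_0+\sum m_\rho\rho$, with $a_0\in A_0$ and $m_\rho\in\ZZ_{\geq0}$, where $a_0$ and the generators $\rho$ belong to one cone of Lemma~\ref{lem:cones}. We have $s_gs_{g'}=s_{g+g'}$ whenever $a(g)$ and $a(g')$ lie in a common orthant. So Lemmas~\ref{lem:triangular} and~\ref{lem:cones} give
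\[
\theta_a-\theta_{a_0}\prod_\rho\theta_\rho^{m_\rho}\in\UU^+(C)\cap\AA_{\leq|\alpha|-1}.
\]
By Lemma~\ref{lem:basis} and induction on $|\alpha|$, the elements $\theta_{a_0}$ with $a_0\in A_0$ generate $\UU^+(C)$ over $\AA^+(C)$.
\qed

\medskip
We can now prove (T2). Let $\theta\in\Theta$ have degree $-e_i$ in $\Sigma$. By (G2), we have $x_i\theta=1+y_if$, where $f$ is polynomial in $y_1,\dots,y_n$. (This is the relation attached to an Auslander--Reiten triangle in \cite{DG}.) Both $\theta$ and $f$ lie in $\UU^+(C)$. So no prime ideal of $\UU^+(C)$ contains both $x_i$ and $y_i$. By Proposition~\ref{pr:finite} and lying over, the same is true of $\AA^+(C)$. Theorem~\ref{th:acyclic} is proved.
\qed

\section{Proof of Theorem~\ref{th:squid}}
\label{sec:squid}

\subsection{A family of seeds}

We name the initial cluster variables of $\Sq_t$ after its vertices, and begin with principal coefficients $p,q,y_1,\dots,y_t$. Put $\Pi=a_1\cdots a_t$ and $\delta=pq$. The exchange relations are
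\[
uu'=v^2+p\Pi,\qquad vv'=\Pi+qu^2,\qquad a_ja_j'=u+y_jv .
\]
Define $L$ by
\begin{equation}
\label{eq:L}
Luv-v^2-\delta u^2=p\Pi .
\end{equation}
Then $u'=Lv-\delta u$ and $pv'=Lu-v$. Set
\[
Z=\begin{pmatrix}0&1\\-\delta&L\end{pmatrix},\qquad
c_j=\frac{\det(1+y_jZ)}{a_j}=\frac{1+y_jL+\delta y_j^2}{a_j},
\]
and, for $S\subset[1,t]$,
\[
\begin{pmatrix}u_S\\v_S\end{pmatrix}
=\prod_{j\in S}\frac{1+y_jZ}{a_j}\begin{pmatrix}u\\v\end{pmatrix}.
\]

\begin{lemma}
\label{lem:flip}
For each $S$, there is a seed $\Sigma_S$ in the mutation class whose quiver is a squid, with double arrow from $u_S$ to $v_S$ and with arms $c_j$ $(j\in S)$ and $a_j$ $(j\notin S)$. Mutating it at an arm $a_j$ gives $u_{S\cup\{j\}}$. Mutating it at $v_S$ gives $v_S'=(Lu_S-v_S)/p$.
\end{lemma}

\begin{proof}
We use induction on $|S|$ and carry along two further assertions. First, the only arrows joining frozen vertices to $u_S$, $v_S$ or an arm $a_j$ are $p\to u_S$, $q\to v_S$ and $y_j\to a_j$. Second, \eqref{eq:L} holds in $\Sigma_S$ with the same $L$, where $\Pi$ is replaced by the product of the arms of $\Sigma_S$. These assertions imply the last two claims of the lemma.

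Take $j\notin S$, and drop $S$ from the notation. Mutate at $a_j$, then at $u$, then at $v$, calling the new variables $U,V,c$. At the moment of each mutation, the incident arrows are as follows.
\[
\begin{array}{c|c|c|l}
\text{vertex}&\text{arrows from}&\text{arrows to}&\text{exchange relation}\\
\hline
a_j&v,\ y_j&u&a_jU=u+y_jv\\
u&\text{other arms},\ p,\ y_j&v,\ U&uV=vU+py_j\Pi/a_j\\
v&U,\ p,\ q,\ y_j&V&vc=V+\delta y_jU
\end{array}
\]
The resulting quiver is a squid with double arrow from $U$ to $V$, in which $c$ replaces the arm $a_j$. The frozen arrows at $U$ and $V$ are $p\to U$ and $q\to V$, and those at the other arms are unchanged.

The relations give $a_jV=v+y_j(Lv-\delta u)$ and $c=c_j$. Hence $(U,V)^T=a_j^{-1}(1+y_jZ)(u,v)^T$. The left side of \eqref{eq:L} is the determinant with columns $(u,v)^T$ and $Z(u,v)^T$. Passing to $(U,V)$ multiplies it by $\det(1+y_jZ)/a_j^2=c_j/a_j$, and the product of the arms is multiplied by the same factor.
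\end{proof}

\subsection{Property (T1)}

Now let the coefficients be arbitrary, and put $R=\ZZ\PP$. By the separation formula, the expressions above still give cluster variables, up to factors from $\PP$, once $p,q,y_j$ are specialized to elements of $\PP$. Since $y_1L=a_1c_1-1-\delta y_1^2$, the algebra
\[
\AA'=R[L,\ a_j,\ c_j,\ u_S,\ v_S: j\in[1,t],\ S\subset[1,t]]
\]
is contained in $\AA$. We show that $\UU\subset\AA'$ by comparing leading terms, in the manner of \cite[Section~6]{BFZ}.

Give $u$ and $v$ degree $1$, and the $a_j$ degree $0$. Let $\LT(f)$ be the top homogeneous part of a nonzero Laurent polynomial $f$ in these variables. Put
\[
\zeta=v/u,\qquad\bar\zeta=\delta/\zeta,\qquad
\xi_j=1+y_j\zeta,\qquad\bar\xi_j=1+y_j\bar\zeta .
\]
Then $\LT(L)=\zeta+\bar\zeta$ and $\LT(c_j)=\xi_j\bar\xi_j/a_j$. By induction on $|S|$,
\[
\LT(u_S)=u\prod_{j\in S}\xi_j/a_j,\qquad\LT(v_S)=\zeta\,\LT(u_S).
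\]
Note that $R[\zeta^{\pm1}]$ is free over $R[\zeta+\bar\zeta]$, with basis $1,\zeta$.

\begin{lemma}
\label{lem:degree}
Every nonzero $f\in\UU$ has degree $r\geq0$. If $r=0$, then $f\in R[a_1^{\pm1},\dots,a_t^{\pm1}][L]$.
\end{lemma}

\begin{proof}
Freezing the arms leaves a coprime acyclic seed of rank $2$. By \cite[Theorem~1.18]{BFZ}, $f$ is a polynomial in $u,v,u',v'$, and hence in $u,v,L$, over $R[a_1^{\pm1},\dots,a_t^{\pm1}]$. Using \eqref{eq:L} to eliminate $v^2$, we write
\[
f=f_0+\sum_{k\geq1}u^{k-1}(f_ku+f_k'v),\qquad f_k,f_k'\in R[a_1^{\pm1},\dots,a_t^{\pm1}][L].
\]
Since $1$ and $\zeta$ are independent, the $k$th summand has degree exactly $k$ unless $f_k=f_k'=0$.
\end{proof}

For $m\in\ZZ^t$ and $r\geq0$, put $d_j=[-m_j]_+$ and
\[
\Phi_{r,m}=\prod_j\xi_j^{\,d_j}\,\bar\xi_j^{\,[d_j-r]_+}.
\]

\begin{lemma}
\label{lem:divisible}
Let $f\in\UU$ have degree $r$, and write $\LT(f)=\sum_mu^ra^m\varphi_m$ with $\varphi_m\in R[\zeta^{\pm1}]$. Then $\Phi_{r,m}$ divides $\varphi_m$ in $R[\zeta^{\pm1}]$.
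\end{lemma}

\begin{proof}
Fix $m$, and put $S=\{j:d_j>r\}$ and $S'=\{j:0<d_j\leq r\}$. Mutate $\Sigma_S$ at all the arms $a_j$ with $j\in S'$; these are pairwise non-adjacent. The resulting cluster consists of $u_S$, $v_S$, the $c_j$ for $j\in S$, the $u_{S\cup\{j\}}$ for $j\in S'$, and the remaining $a_j$.

The leading terms of these variables are algebraically independent. So $\LT(f)$ is a Laurent polynomial over $R$ in them, or equivalently in
\[
\zeta,\quad u\prod_{j\in S}\frac{\xi_j}{a_j},\quad
\frac{\xi_j\bar\xi_j}{a_j}\ \ (j\in S),\quad
\frac{\xi_j}{a_j}\ \ (j\in S'),\quad a_j\ \ (j\notin S\cup S').
\]
Each of these is a monomial in $u,a_1,\dots,a_t$ times a function of $\zeta$. The Laurent monomials in them that have exponent $(r,m)$ in $u,a_1,\dots,a_t$ are exactly the elements $\zeta^ku^ra^m\Phi_{r,m}$ with $k\in\ZZ$.
\end{proof}

Conversely, given $r$ and $m$, choose subsets $S_1,\dots,S_r$ so that each $j$ belongs to exactly $\min(d_j,r)$ of them. The element
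\[
u_{S_1}\cdots u_{S_r}\prod_ja_j^{[m_j]_+}c_j^{[d_j-r]_+}\in\AA'
\]
has leading term $u^ra^m\Phi_{r,m}$. If $r\geq1$, replacing $u_{S_1}$ by $v_{S_1}$ multiplies this term by $\zeta$. Multiplying by polynomials in $L$ and adding, we obtain every nonzero element of $u^ra^m\Phi_{r,m}R[\zeta^{\pm1}]$ as a leading term in $\AA'$.

If $r=0$, we obtain in this way the nonzero elements of $a^m\Phi_{0,m}R[\zeta+\bar\zeta]$, and these suffice. Indeed, $\varphi_m$ and $\Phi_{0,m}$ both lie in $R[\zeta+\bar\zeta]$, the former by Lemma~\ref{lem:degree}. By freeness, so does their quotient.

Thus every nonzero $f\in\UU$ has the same leading term as some element of $\AA'$. Induction on the degree gives $\UU=\AA'=\AA$. The successive quotients of the degree filtration are direct sums of copies of $R[\zeta^{\pm1}]$ or $R[\zeta+\bar\zeta]$. So $\AA$ is a free $R$-module, and (T1) holds.

\subsection{Property (T2)}

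We return to principal coefficients. Let $\mathfrak p$ be a prime ideal of $\AA^+=\AA^+(\Sq_t)$ containing $u$, $v$ and all the $a_j$. We must show that it contains none of $p,q,y_1,\dots,y_t$. Note that
\begin{equation}
\label{eq:yL}
y_jL=a_jc_j-1-\delta y_j^2\in\AA^+ .
\end{equation}

Using $Z^2=LZ-\delta$, write $\prod_{j=1}^t(1+y_jZ)=\kappa+\lambda Z$. For $S=[1,t]$, Lemma~\ref{lem:flip} gives
\[
u_S=(\kappa u+\lambda v)/\Pi,\qquad v_S'=(\kappa v'+q\lambda u)/\Pi .
\]
Since $vv'=\Pi+qu^2$, it follows that
\[
\kappa=v\,v_S'-qu\,u_S\in\mathfrak p .
\]

On the other hand, for $k\geq2$ we have $Z^k=-\delta\kappa_k+\lambda_kZ$, where $\kappa_k\in\ZZ[\delta][L]$ has degree $k-2$ in $L$. Hence
\[
\kappa=1-\delta\sum_{k\geq2}e_k(y_1,\dots,y_t)\,\kappa_k ,
\]
where $e_k$ is the elementary symmetric polynomial. By \eqref{eq:yL}, each summand lies in the ideal of $\AA^+$ generated by $y_1,\dots,y_t$. Since $\kappa\in\mathfrak p$, we conclude that $\delta=pq\notin\mathfrak p$ and that $y_i\notin\mathfrak p$ for some $i$.

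Suppose that $y_j\in\mathfrak p$. Then $y_i(y_jL)=y_j(y_iL)\in\mathfrak p$, so $y_jL\in\mathfrak p$. Now \eqref{eq:yL} gives $1\in\mathfrak p$, a contradiction. Theorem~\ref{th:squid} is proved.
\qed

\section{Proof of Proposition~\ref{pr:singular}}
\label{sec:singular}

A locally acyclic cluster algebra of full rank is regular over a field of characteristic zero \cite[Theorem~7.7]{Mu1}. So it is enough to prove the first assertion.

Choose $I$ with $B_I=\Sq_4$. By Theorem~\ref{th:squid},
\[
\AA(\Sigma|_I)\subset\AA(\Sigma)[x_j^{-1}:j\notin I]\subset\UU(\Sigma|_I)=\AA(\Sigma|_I).
\]
This localization is therefore a Laurent polynomial ring over the algebra of $\Sq_4$ with principal coefficients. So we may assume that $B=\Sq_4$. Then $\AA_\CC=\CC\otimes\AA$ has Krull dimension $12$. By Section~\ref{sec:squid}, it is generated by the coefficients, their inverses, and $L,a_j,c_j,u_S,v_S$.

Choose $\beta\in\CC[[\varepsilon]]$ with $\beta^2-\varepsilon\beta+2=0$, and define
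\[
s_0=\varepsilon,\qquad s_1=\varepsilon\beta,\qquad s_{k+1}=\varepsilon s_k-s_{k-1}.
\]
Every $s_k$ has order exactly $1$ in $\varepsilon$, and $s_1^2-s_0s_2=-\varepsilon^2$. Let $\phi:\AA_\CC\to\CC((\varepsilon))$ send the coefficients to $1$, each $a_j$ to $\varepsilon$, and $(u,v)$ to $(s_0,s_2)$.

Squaring $s_0+s_2=\varepsilon s_1$ and using \eqref{eq:L}, we find $\phi(L)=\varepsilon^2-2$. Hence $\phi(c_j)=\varepsilon$. Since $s_{k+4}=(\varepsilon^2-2)s_{k+2}-s_k$, induction on $|S|$ gives
\[
\phi(u_S)=s_{|S|},\qquad\phi(v_S)=s_{|S|+2}.
\]
So $\phi$ takes values in $\CC[[\varepsilon]]$. Let $\mathfrak m$ be the preimage of the ideal $(\varepsilon)$.

Grade $\AA_\CC$ by giving $a_j$ weight $e_j$, giving $u$ and $v$ weight $\frac12(e_1+\dots+e_4)$, and giving the coefficients weight $0$. All the generators are homogeneous, and those of nonzero weight lie in $\mathfrak m$. So $\mathfrak m$ is a homogeneous maximal ideal.

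The $24$ elements $a_j$, $c_j$, $u_S$ have the distinct weights $\pm e_j$ and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. None of them lies in $\mathfrak m^2$, because their images under $\phi$ have order $1$. They are therefore linearly independent in $\mathfrak m/\mathfrak m^2$. As $24>12$, the ring $\AA_\CC$ is not regular at $\mathfrak m$.
\qed

\end{document}
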